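\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\BD}{\mathbb D}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\al}{\alpha}
\newcommand{\bb}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf A short proof of the existence and symmetry of positive ground states for a doubly critical Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
\begin{center}{\bf Abstract}\end{center}
This paper concerns the system
$$\begin{cases}
-\Delta u-\frac{\la_1}{|x|^2}u=u^{2^*-1}+\nu\al u^{\al-1}v^\bb &\text{in }\RN,\\
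-\Delta v-\frac{\la_2}{|x|^2}v=v^{2^*-1}+\nu\bb u^{\al}v^{\bb-1} &\text{in }\RN,
\end{cases}$$
with $N\ge3$, $0<\la_1,\la_2<(N-2)^2/4$, $\al,\bb>1$ and $\al+\bb=2^*$. We give a short proof of the existence and symmetry theorems of Chen and Zou. All the compactness comes from two rearrangements, one in $x$ and one in $\log|x|$. What remains is the study of a Rayleigh quotient as a function of one real variable. The same proof gives an explicit range of couplings in dimension three. It also gives a positive ground state for all $\al,\bb$ when $\nu>0$ is small, including the case that Chen and Zou left open.
\end{minipage}
\end{center}

\section{Introduction}

Two interacting Bose--Einstein condensates, or two components of a light beam in a Kerr-like medium, are modelled by a pair of cubic Schr\"odinger equations. Their standing waves satisfy
$$-\Delta u+V_1(x)u=u^3+2\nu uv^2,\qquad -\Delta v+V_2(x)v=v^3+2\nu u^2v,$$
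and the interaction is attractive or repulsive according as $\nu>0$ or $\nu<0$. In $\R^4$, with inverse square potentials, every term scales like the Laplacian. This is a special case of the doubly critical system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u-\frac{\la_1}{|x|^2}u=u^{p-1}+\nu\al u^{\al-1}v^\bb,\quad x\in\RN,\\
-\Delta v-\frac{\la_2}{|x|^2}v=v^{p-1}+\nu\bb u^{\al}v^{\bb-1},\quad x\in\RN,\\
(u,v)\in\BD:=D^{1,2}(\RN)\times D^{1,2}(\RN).
\end{cases}
\end{equation}
Our standing assumptions are
$$N\ge3,\quad 0<\la_1,\la_2<\La_N:=\tfrac{(N-2)^2}4,\quad \al,\bb>1,\quad \al+\bb=p:=\tfrac{2N}{N-2}.$$
Chen and Zou \cite{CZ} studied the ground states of \eqref{sys}, using a different variational method for each range of the parameters. {\it Our aim is to prove their main results, \cite[Theorems 1.1--1.5]{CZ}, by a short and unified argument.}

Write $|\cdot|_q$ for the $L^q$ norm; integrals are over $\RN$ unless indicated otherwise. Hardy's inequality $\La_N\int u^2/|x|^2\le\int|\nabla u|^2$ shows that
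$$\|u\|_i^2:=\int\Big(|\nabla u|^2-\frac{\la_i}{|x|^2}u^2\Big),\qquad i=1,2,$$
define equivalent norms on $D^{1,2}(\RN)$. For the scalar problem, Terracini \cite{T} proved that
\begin{equation}\label{Si}
S_i:=\inf_{u\not\equiv0}\frac{\|u\|_i^2}{|u|_p^2}=\Big(1-\frac{\la_i}{\La_N}\Big)^{\frac{N-1}N}S,
\end{equation}
where $S$ is the Sobolev constant, and that the infimum is attained by a positive function $z_i$. We normalize $|z_i|_p=1$ and put
$$L:=\big(S_1^{N/2}+S_2^{N/2}\big)^{2/N}.$$

By a solution of \eqref{sys}, of any sign, we mean a critical point of the $C^1$ functional $J_\nu:=\frac12E-\frac1pF$ on $\BD$, where
$$E(u,v):=\|u\|_1^2+\|v\|_2^2,\qquad F(u,v):=\int\big(|u|^p+|v|^p+p\nu|u|^\al|v|^\bb\big).$$
It is {\it nontrivial} if neither component is identically zero, and {\it positive} if $u,v>0$ in $\RN\setminus\{0\}$. There are two obstacles to finding nontrivial solutions. Dilation invariance destroys the Palais--Smale condition, and there are solutions with one zero component.

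\begin{definition}
A ground state is a nontrivial solution at which $J_\nu$ is least among all nontrivial solutions.
\end{definition}

Following \cite{LW,Si,CZ}, let $\N_\nu$ be the set of $(u,v)\in\BD$ with $u\not\equiv0$, $v\not\equiv0$ and
\begin{equation}\label{nehari}
\|u\|_1^2=|u|_p^p+\nu\al\int|u|^\al|v|^\bb,\qquad \|v\|_2^2=|v|_p^p+\nu\bb\int|u|^\al|v|^\bb,
\end{equation}
and let $c_\nu:=\inf_{\N_\nu}J_\nu$. On $\N_\nu$ we have $J_\nu=E/N$. Since $\N_\nu$ contains every nontrivial solution, a nontrivial solution of energy $c_\nu$ is a ground state. The first theorem is \cite[Theorem 1.1]{CZ}.

\begin{theorem}\label{th1}
\begin{itemize}
\item[(1)] For $\nu<0$ the infimum $c_\nu$ equals $\frac1N(S_1^{N/2}+S_2^{N/2})$ and is not attained.
\item[(2)] Suppose that
$$\nu>\nu_0:=\frac1p\bigg[\Big(1+\max\Big\{\frac{\La_N-\la_1}{\La_N-\la_2},\frac{\La_N-\la_2}{\La_N-\la_1}\Big\}\Big)^{p/2}-2\bigg].$$
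Then \eqref{sys} has a positive radial ground state, with energy
$$c_\nu<\tfrac1N\min\{S_1^{N/2},S_2^{N/2}\}.$$
\item[(3)] The conclusion of {\rm(2)} holds for every $\nu>0$ in each of these cases:
\begin{itemize}
\item[$(C_1)$] $\al,\bb<2$ (which forces $N\ge5$);
\item[$(C_2)$] $\al<2$ and $\la_1\le\la_2$;
\item[$(C_3)$] $\bb<2$ and $\la_2\le\la_1$.
\end{itemize}
\end{itemize}
\end{theorem}

When $\al,\bb\ge2$ and $\nu$ is small, the ground state lies above both scalar levels $\frac1NS_i^{N/2}$. This can occur only for $N=3,4$, and we treat the two dimensions together.

\begin{theorem}\label{th2}
Suppose that $\al,\bb\ge2$ and
\begin{equation}\label{nustar}
0<\nu<\nu_*:=\frac{(p-2)S_1S_2}{\al\bb L^2}.
\end{equation}
Then \eqref{sys} has a positive radial ground state with energy $c_\nu$, and
\begin{equation}\label{bounds}
(1+p\nu)^{-\frac{N-2}2}L^{N/2}\le Nc_\nu<L^{N/2}.
\end{equation}
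In particular, $c_\nu\to\frac1N(S_1^{N/2}+S_2^{N/2})$ as $\nu\to0$.
\end{theorem}

\begin{remark}
If $N=4$, then $\al=\bb=2$ and \eqref{Si} gives
$$\nu_*=\frac12\cdot\frac{(1-\la_1)^{3/4}(1-\la_2)^{3/4}}{(1-\la_1)^{3/2}+(1-\la_2)^{3/2}}.$$
The threshold $\nu_1$ of \cite[Theorem 1.2]{CZ} is the minimum of this number and two others, so that theorem is contained in Theorem \ref{th2}. If $N=3$, we obtain \cite[Theorem 1.3]{CZ}, with an explicit threshold in place of an unspecified one.
\end{remark}

The ground states above are radial by construction. The next statement, \cite[Theorem 1.4]{CZ}, applies to all positive solutions.

\begin{theorem}\label{th3}
If $\al,\bb\ge2$ and $\nu>0$, then every positive solution of \eqref{sys} is radial about the origin.
\end{theorem}

For arbitrary exponents and small $\nu$, \cite[Theorem 1.5]{CZ} provides a positive radial solution with energy below $\frac1NL^{N/2}$. Chen and Zou asked whether a ground state exists in the cases not covered above, for example when $\al<2\le\bb$ and $\la_2<\la_1$. The following theorem contains their result and answers this question for small $\nu$.

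\begin{theorem}\label{th4}
For all $\al,\bb$ there is $\nu_2>0$ such that, whenever $0<\nu\le\nu_2$, system \eqref{sys} has a positive radial ground state with energy $c_\nu<\frac1N(S_1^{N/2}+S_2^{N/2})$.
\end{theorem}

Let us compare the proofs with earlier work. Abdellaoui, Felli and Peral \cite{AFP} multiplied the coupling term by a weight vanishing at $0$ and at infinity, which restores compactness at low levels. Without the weight, \cite{CZ} uses concentration-compactness for Theorem \ref{th1}. For $N=4$ it uses the ground states of the system without potentials, bubble estimates, Ekeland's principle and a splitting lemma. For $N=3$ it uses a second splitting lemma, together with a solution built by degree theory and a deformation argument. Luo and Zou \cite{LZ} extended parts of \cite{CZ} to more components, again by concentration-compactness. For $\la_1=\la_2$ the positive solutions were classified by Esposito, L\'opez-Soriano and Sciunzi \cite{ELS}; see also Zhou and Zou \cite{ZZ}. Both papers pass to the variable $\log|x|$, and \cite{ELS} also proves Theorem \ref{th3} for all $\al,\bb>1$ and all $\la_1,\la_2$.

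Our existence proofs use none of the tools just listed for \cite{CZ}. We rearrange in $x$, pass to the variable $\log|x|$, and rearrange again, after which dominated convergence gives compactness. For a single function this device is due to Lieb \cite[Section 4]{Li}. The point here is that, applied to each component, it preserves the two $L^p$ norms separately and does not decrease the coupling. It therefore does not increase the quotient $R=E/F^{2/p}$ at $(u,\tau v)$, {\it for all $\tau>0$ at once}. So it serves equally well whether we minimize in $\tau$ (Theorems \ref{th1} and \ref{th4}) or maximize in $\tau$ (Theorem \ref{th2}).

Quotients with a free ratio parameter appear in \cite{M} for subcritical systems and in \cite{ZZ} for proportional components. Our test pairs in Section 2 and the lower bound for $|v|_p$ in Section 4 follow ideas in \cite{AFP,CZ}. The proof of Theorem \ref{th3} is the moving planes argument of \cite[Section 6]{CZ}, reduced to a single estimate. No result of \cite{CZ} is assumed.

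Besides Hardy's inequality and \eqref{Si}, we use two classical facts.
\begin{itemize}
\item[(A)] \cite[Chapter 3 and Lemma 7.17]{LL}. For $f$ on $\R^d$, $d\ge1$, vanishing at infinity, let $f^*$ be the symmetric decreasing rearrangement of $|f|$. Then $|f^*|_q=|f|_q$, $|\nabla f^*|_2\le|\nabla f|_2$, and $\int_{\R^d}|f|^a|g|^b\le\int_{\R^d}(f^*)^a(g^*)^b$ for $a,b>0$.
\item[(B)] A nonnegative, nonzero, weakly superharmonic function on $\RN$ is positive. For $\nu>0$, nonnegative solutions of \eqref{sys} are $C^2$ away from the origin, by the Brezis--Kato lemma applied to $u+v$ and elliptic regularity \cite[Appendix B]{St}.
\end{itemize}

Section 2 contains the compactness lemma and the proof of Theorem \ref{th1}. Theorems \ref{th2}, \ref{th4} and \ref{th3} are proved in Sections 3, 4 and 5 respectively.

\section{Proof of Theorem \ref{th1}}

\subsection{The case $\nu<0$}

\begin{proof}[Proof of Theorem \ref{th1} (1)]
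Let $(u,v)\in\N_\nu$. Then $S_1|u|_p^2\le\|u\|_1^2\le|u|_p^p$, so $\|u\|_1^2\ge S_1^{N/2}$. Likewise $\|v\|_2^2\ge S_2^{N/2}$, and hence $NJ_\nu(u,v)\ge L^{N/2}$. Equality would force $\int|u|^\al|v|^\bb=0$ and would make $|u|$ and $|v|$ minimizers in \eqref{Si}. This is impossible, because nonnegative minimizers are superharmonic and hence positive.

Conversely, $C_0^\infty(\RN\setminus\{0\})$ is dense in $D^{1,2}(\RN)$. Choose $\varphi,\psi$ in this space whose quotients in \eqref{Si} are close to $S_1,S_2$. A dilation of $\psi$ makes the supports disjoint without changing its quotient. Multiply by constants so that $\|\varphi\|_1^2=|\varphi|_p^p$ and $\|\psi\|_2^2=|\psi|_p^p$. Then $(\varphi,\psi)\in\N_\nu$, and $NJ_\nu(\varphi,\psi)$ is as close to $L^{N/2}$ as we wish.
\end{proof}

\subsection{The case $\nu>0$}

From now on $\nu>0$. On $\BD\setminus\{(0,0)\}$ define
$$R:=\frac{E}{F^{2/p}},\qquad G(u,v):=\frac{d}{d\tau}R(u,\tau v)\Big|_{\tau=1},$$
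and set
$$\M:=\{(u,v):u\not\equiv0,\ v\not\equiv0,\ G(u,v)=0\},\qquad m_\nu:=\inf_\M R.$$
Both $R$ and $\M$ are invariant under multiplication of $(u,v)$ by a positive constant. Each ray meets the set $\{E=F\}$ exactly once, and on this set
\begin{equation}\label{ray}
E=F=NJ_\nu=R^{N/2},\qquad R'=2F^{-2/p}J_\nu'.
\end{equation}
It follows that $\N_\nu=\M\cap\{E=F\}$ and $Nc_\nu=m_\nu^{N/2}$. Together with (B), this gives the following criterion.

\begin{lemma}\label{crit}
Let $(u,v)$ be a critical point of $R$ whose components are nonnegative, radial and nonzero. Then $(u,v)\in\M$. If $R(u,v)=m_\nu$, then a multiple of $(u,v)$ is a positive radial ground state with energy $c_\nu=\frac1Nm_\nu^{N/2}$.
\end{lemma}

The next lemma is the only compactness result we need. The pair it produces is a limit of rearrangements of the given sequence.

\begin{lemma}\label{compact}
Let $(u_n,v_n)$ be bounded in $\BD$, with $|u_n|_p\to s$, $|v_n|_p\to t$ and $(s,t)\ne(0,0)$. Then there is a pair $(u,v)\in\BD$ of nonnegative radial functions with $|u|_p=s$ and $|v|_p=t$ such that, along a subsequence,
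\begin{equation}\label{lsc}
R(u,\tau v)\le\liminf_{n\to\infty}R(u_n,\tau v_n)\qquad\text{for every }\tau>0.
\end{equation}
\end{lemma}

\begin{proof}
By (A), replacing $(u_n,v_n)$ by $(u_n^*,v_n^*)$ preserves both $L^p$ norms and does not decrease $\int|u_n|^\al|v_n|^\bb$. It does not increase $\|u_n\|_1$ or $\|v_n\|_2$, because $\la_i>0$ and $|x|^{-2}$ is its own rearrangement. So we may assume that $u_n,v_n$ are radial.

Write radial functions as
$$u(x)=|x|^{-\frac{N-2}2}U(\log|x|),\qquad v(x)=|x|^{-\frac{N-2}2}V(\log|x|).$$
With $\omega$ the area of the unit sphere, polar coordinates give
\begin{gather*}
\|u\|_i^2=\omega\int_\R\big(U'^2+(\La_N-\la_i)U^2\big),\\
|u|_p^p=\omega\int_\R|U|^p,\qquad \int|u|^\al|v|^\bb=\omega\int_\R|U|^\al|V|^\bb.
\end{gather*}
These identities hold for radial functions in $C_0^\infty(\RN\setminus\{0\})$. By density they identify the radial subspace of $D^{1,2}(\RN)$ with $H^1(\R)$. Now apply (A) on $\R$ to $U_n$ and $V_n$. Again the $L^p$ norms are preserved, the coupling does not decrease, and the norms $\|\cdot\|_i$ do not increase. So we may assume that $U_n,V_n$ are nonnegative, even, and nonincreasing on $[0,\infty)$.

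These sequences are bounded in $H^1(\R)$, hence in $L^\infty(\R)$. Monotonicity gives $2|y|U_n(y)^2\le\int_\R U_n^2$, and the same for $V_n$. Thus, for some constant $K$,
$$0\le U_n(y),\,V_n(y)\le K\min\{1,|y|^{-1/2}\},$$
and the right side belongs to $L^p(\R)$ since $p>2$. A subsequence of $(U_n,V_n)$ converges weakly in $H^1(\R)\times H^1(\R)$, and pointwise, to some $(U,V)$. Let $(u,v)$ be the corresponding radial pair. By dominated convergence, $|u|_p=s$, $|v|_p=t$ and $F(u_n,\tau v_n)\to F(u,\tau v)>0$. Weak lower semicontinuity of $E$ now gives \eqref{lsc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} (2)--(3)]
Take a minimizing sequence for $R$ on $\BD\setminus\{(0,0)\}$ with $|u_n|_p^p+|v_n|_p^p=1$. Then $F$, and hence $E$, is bounded along it. By Lemma \ref{compact}, $R$ has a nonnegative radial minimizer $(u,v)$. We have $R(u,0)\ge S_1$ for $u\not\equiv0$, and $R(0,v)\ge S_2$ for $v\not\equiv0$. So if
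\begin{equation}\label{strict}
\inf R<\min\{S_1,S_2\},
\end{equation}
then both components of the minimizer are nonzero. In that case $(u,v)\in\M$ and $R(u,v)=m_\nu$, and Lemma \ref{crit} finishes the proof.

To prove \eqref{strict}, exchange the two components if necessary so that $\la_1\le\la_2$ and, in case (3), also $\al<2$. Then $S_2\le S_1$. For $\e>0$,
\begin{equation}\label{test}
R(\e z_2,z_2)=\frac{S_2+\e^2\|z_2\|_1^2}{(1+p\nu\e^\al+\e^p)^{2/p}}.
\end{equation}
If $\al<2$, this equals $S_2(1-2\nu\e^\al+o(\e^\al))$ as $\e\to0$, which proves (3). For (2), Hardy's inequality gives $\|z_2\|_1^2\le\frac{\La_N-\la_1}{\La_N-\la_2}S_2$. Hence \eqref{test} with $\e=1$ is less than $S_2$ when $\nu>\nu_0$.
\end{proof}

\section{Proof of Theorem \ref{th2}: The case $\al,\bb\ge2$}

In this section $\al,\bb\ge2$ and $0<\nu<\nu_*$. We show that, below the level $L$, the points of $\M$ are the maxima of $R$ along the lines $\tau\mapsto(u,\tau v)$.

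\begin{lemma}\label{fibre}
Let $u\not\equiv0$, $v\not\equiv0$, and put $\rho(\tau):=R(u,\tau v)$ for $\tau>0$.
\begin{itemize}
\item[(1)] If $\rho'(\tau_0)=0$ and $\rho(\tau_0)\le L$, then $\rho''(\tau_0)<0$ and $\rho(\tau_0)=\sup\rho$.
\item[(2)] If $\sup\rho\le L$, then the supremum is attained.
\end{itemize}
\end{lemma}

\begin{proof}
Write $A=\|u\|_1^2$, $B=\|v\|_2^2$, $C=\int|u|^\al|v|^\bb$, $s=|u|_p$ and $t=|v|_p$.

(1) After multiplying $u$ and $v$ by constants, we may assume that $\tau_0=1$ and $(u,v)\in\N_\nu$. Put $T=A+B$ and
$$D(y):=F(u,e^yv)=s^p+t^pe^{py}+p\nu Ce^{\bb y}.$$
By \eqref{nehari}, $D(0)=T$, $D'(0)=pB$ and $D''(0)=p^2B-p\nu\al\bb C$. Since $\log\rho(e^y)=\log(A+Be^{2y})-\frac2p\log D(y)$ and $\rho'(1)=0$, differentiating twice at $y=0$ gives
\begin{align*}
\frac{\rho''(1)}{\rho(1)}&=\frac{4AB}{T^2}-\frac2p\Big(\frac{p^2AB}{T^2}-\frac{p\nu\al\bb C}{T}\Big)\\
&=\frac{2AB}{T^2}\Big(\nu\al\bb\,\frac{CT}{AB}-(p-2)\Big).
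\end{align*}
Now $C\le s^\al t^\bb$, $AB\ge S_1S_2s^2t^2$ and $s,t\le T^{1/p}$. Using $\al,\bb\ge2$ and $\rho(1)=T^{(p-2)/p}$, we get
$$\frac{CT}{AB}\le\frac{s^{\al-2}t^{\bb-2}T}{S_1S_2}\le\frac{T^{2(p-2)/p}}{S_1S_2}=\frac{\rho(1)^2}{S_1S_2}\le\frac{L^2}{S_1S_2}.$$
By \eqref{nustar}, $\rho''(1)<0$.

Thus every critical point of $\rho$ with value at most $L$ is a nondegenerate local maximum. Suppose that $\rho$ has a critical point other than $\tau_0$, and let $\tau_1$ be the nearest one on that side of $\tau_0$. Then $\rho$ decreases strictly as $\tau$ moves from $\tau_0$ to $\tau_1$. So $\rho(\tau_1)<L$, but $\tau_1$ is not a local maximum, a contradiction. Hence $\tau_0$ is the only critical point, and it is the global maximum.

(2) We may assume that $s=t=1$, so that $C\le1$. The limits of $\rho$ at $0$ and $\infty$ are $A$ and $B$, so $A,B\le L$. As $\tau\to0$,
$$\rho(\tau)=\frac{A+B\tau^2}{(1+p\nu C\tau^\bb+\tau^p)^{2/p}}=A+B\tau^2-2\nu AC\tau^\bb+o(\tau^2).$$
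If $\bb>2$, this exceeds $A$ for small $\tau$. The same is true if $\bb=2$, since then $\al=p-2$ and \eqref{nustar} gives
$$2\nu AC\le2\nu L<S_1S_2/L<S_2\le B.$$
Symmetrically, $\rho(\tau)=R(u/\tau,v)>B$ for large $\tau$. So $\sup\rho$ exceeds both limits and is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Since $\frac2N+\frac2p=1$, H\"older's inequality and its equality case give
\begin{equation}\label{holder}
\max_{\tau>0}\frac{S_1+S_2\tau^2}{(1+\tau^p)^{2/p}}=L.
\end{equation}
As $\int z_1^\al z_2^\bb>0$, it follows that $R(z_1,\tau z_2)<L$ for every $\tau>0$. By Lemma \ref{fibre} (2), one of these pairs lies in $\M$. Hence $m_\nu<L$.

\medskip\noindent{\bf Step 1.} {\it $m_\nu$ is attained by a nonnegative radial pair.}

Take a minimizing sequence in $\M$ along which $R<L$. Write it as $(u_n,\tau_nv_n)$ with $|u_n|_p=|v_n|_p=1$. By Lemma \ref{fibre} (1),
$$\sup_{\tau>0}R(u_n,\tau v_n)=R(u_n,\tau_nv_n)\to m_\nu.$$
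Letting $\tau\to0$ and $\tau\to\infty$ shows that $\|u_n\|_1^2,\|v_n\|_2^2\le L$. Lemma \ref{compact} therefore gives nonnegative radial $u,v$ with $|u|_p=|v|_p=1$ and
\begin{equation}\label{sup}
\sup_{\tau>0}R(u,\tau v)\le m_\nu.
\end{equation}
By Lemma \ref{fibre} (2), the supremum is attained at some $\tau_0$. Put $w=\tau_0v$. Then $(u,w)\in\M$, and so $R(u,w)=m_\nu$.

\medskip\noindent{\bf Step 2.} {\it The pair $(u,w)$ is a critical point of $R$.}

The constraint $G$ is $C^1$, being a smooth function of the five integrals that occur in $E$ and $F$. With $\rho(\tau)=R(u,\tau w)$ we have $G(u,\tau w)=\tau\rho'(\tau)$. Hence, by Lemma \ref{fibre} (1),
$$G'(u,w)(0,w)=\rho''(1)<0.$$
So $R'(u,w)=\mu G'(u,w)$ for a Lagrange multiplier $\mu$. Evaluating at $(0,w)$ gives $0=\mu\rho''(1)$, that is, $\mu=0$. Lemma \ref{crit} now yields a positive radial ground state with energy $c_\nu$.

\medskip
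Finally, $F(u,\tau v)\le(1+p\nu)(1+\tau^p)$ and $E(u,\tau v)\ge S_1+S_2\tau^2$. By \eqref{holder} and \eqref{sup}, $(1+p\nu)^{-2/p}L\le m_\nu<L$, which is \eqref{bounds}.
\end{proof}

\section{Proof of Theorem \ref{th4}: A local minimization approach}

If $\al,\bb<2$, apply Theorem \ref{th1} (3). If $\al,\bb\ge2$, apply Theorem \ref{th2} with any $\nu_2<\nu_*$. By symmetry it remains to treat $\al<2\le\bb$, with no ordering of $\la_1,\la_2$ assumed.

Fix $\kappa>0$ with $\kappa^{p-2}<S_1/S_2$, so that $S_2(1+\kappa^p)^{2/p}<S_2+S_1\kappa^2$. Choose $\nu_2\in(0,1/\bb)$ so small that, for $0<\nu\le\nu_2$,
\begin{equation}\label{small}
\frac{S_2+S_1\kappa^2}{(1+p\nu\kappa^\al+\kappa^p)^{2/p}}>S_2,\qquad (1-\nu\bb)^{N/2}(1+\kappa^p)\ge1.
\end{equation}
We minimize $R$ on the cone
$$\mathcal K:=\{(u,v)\in\BD:v\not\equiv0,\ |u|_p\le\kappa|v|_p\}.$$

\medskip\noindent{\bf Step 1.} {\it The infimum on $\mathcal K$ is attained at a critical point of $R$.}

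A minimizing sequence with $|v_n|_p=1$ is bounded, so Lemma \ref{compact} gives a nonnegative radial minimizer $(u,v)\in\mathcal K$. Since $\al<2$, \eqref{test} with small $\e$ shows that $R(u,v)<S_2$. Hence $u\not\equiv0$. Also $|u|_p<\kappa|v|_p$, since otherwise the first inequality in \eqref{small} would give $R(u,v)>S_2$. So $(u,v)$ is an interior point of $\mathcal K$ and a critical point of $R$. In particular $m_\nu\le\min_{\mathcal K}R<S_2$.

\medskip\noindent{\bf Step 2.} {\it We have $m_\nu=\min_{\mathcal K}R$.}

It suffices to show that every $(u,v)\in\N_\nu$ with $R(u,v)<S_2$ lies in $\mathcal K$. Put $s=|u|_p$ and $t=|v|_p$. By \eqref{ray}, $s^p+t^p<S_2^{N/2}$. As $\bb\ge2$, this gives $s^\al t^{\bb-2}\le S_2$. The second identity in \eqref{nehari} then implies
$$S_2\le t^{p-2}+\nu\bb s^\al t^{\bb-2}\le t^{p-2}+\nu\bb S_2.$$
By the second inequality in \eqref{small},
$$(1+\kappa^p)t^p\ge(1+\kappa^p)(1-\nu\bb)^{N/2}S_2^{N/2}\ge S_2^{N/2}>s^p+t^p.$$
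Thus $s<\kappa t$, as required.

\medskip
By Lemma \ref{crit}, there is a positive radial ground state with energy $c_\nu<\frac1NS_2^{N/2}<\frac1NL^{N/2}$. \hfill$\square$

\section{Proof of Theorem \ref{th3}: The moving planes method}

Let $\al,\bb\ge2$ and $\nu>0$, and let $(u,v)$ be a positive solution. Denote the right sides in \eqref{sys} by $f(u,v)$ and $g(u,v)$. On $[0,\infty)^2$ these functions are $C^1$, nondecreasing in each variable, and homogeneous of degree $p-1$.

Fix a unit vector $e$. For $r>0$ put
$$H_r:=\{x:x\cdot e>r\},\qquad x^r:=x+2(r-x\cdot e)e,$$
and $u_r(x):=u(x^r)$, $v_r(x):=v(x^r)$. In $H_r$ we have $|x^r|<|x|$, and therefore
\begin{equation}\label{diff}
-\Delta(u-u_r)-\frac{\la_1}{|x|^2}(u-u_r)<f(u,v)-f(u_r,v_r).
\end{equation}
This holds pointwise where $x^r\ne0$, and with ``$\le$'' in the weak sense on $H_r$. The analogous inequality holds for $v-v_r$. Let $w=(u-u_r)_+$ and $\sigma=(v-v_r)_+$ in $H_r$, extended by zero. Then $(w,\sigma)\in\BD$. Put $\Omega_r:=\{w+\sigma>0\}$, and call $r$ {\it bad} if $(w,\sigma)\ne(0,0)$.

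\medskip\noindent{\bf Step 1.} {\it There is $\delta>0$ such that $\int_{\Omega_r}(u+v)^p\ge\delta$ for every bad $r$.}

Below, $K$ denotes constants independent of $r$. Where $w>0$ we have $u_r=u-w$ and $v_r\ge v-\sigma\ge0$. By monotonicity and the mean value theorem,
$$f(u,v)-f(u_r,v_r)\le f(u,v)-f(u-w,v-\sigma)\le K(u+v)^{p-2}(w+\sigma)$$
there. The same bound holds for $g$ where $\sigma>0$. Test \eqref{diff} with $w$ and its analogue with $\sigma$, and add. H\"older's inequality and \eqref{Si} give
$$E(w,\sigma)\le K\int_{\Omega_r}(u+v)^{p-2}(w+\sigma)^2\le K\Big(\int_{\Omega_r}(u+v)^p\Big)^{2/N}E(w,\sigma),$$
and the claim follows.

\medskip\noindent{\bf Step 2.} {\it No $r>0$ is bad.}

Since $\Omega_r\subset H_r$ and $u+v\in L^p$, Step 1 shows that the bad values are bounded above. Suppose there are some, and let $r_0>0$ be their supremum. Letting $r\downarrow r_0$, we find that $u\le u_{r_0}$ and $v\le v_{r_0}$ at every $x\in H_{r_0}$ with $x^{r_0}\ne0$. These inequalities are strict. Indeed, \eqref{diff} gives $\Delta(u-u_{r_0})>0$ at such points, so $u-u_{r_0}$ has no local maximum there, and likewise for $v-v_{r_0}$.

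By continuity, almost every $x\in\RN$ lies outside $\Omega_r$ for all $r$ close enough to $r_0$. By dominated convergence, $\int_{\Omega_r}(u+v)^p<\delta$ for all $r$ in a neighbourhood of $r_0$. By Step 1 none of these $r$ is bad, which contradicts the definition of $r_0$.

\medskip\noindent{\bf Step 3.} {\it The functions $u$ and $v$ are radial.}

Let $x\ne y$ with $|x|=|y|$, and take $e=(x-y)/|x-y|$. Then $x\cdot e>0$, and $x^r\to y$ as $r\downarrow0$. Step 2 gives $u(x)\le u(y)$ and $v(x)\le v(y)$. Exchanging $x$ and $y$ gives equality. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AFP} B. Abdellaoui, V. Felli and I. Peral, Some remarks on systems of elliptic equations doubly critical in the whole $\RN$, {\it Calc. Var. Partial Differential Equations} {\bf 34} (2009), 97--137.

\bibitem{CZ} Z. Chen and W. Zou, Existence and symmetry of positive ground states for a doubly critical Schr\"odinger system, {\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 3599--3646. Theorem numbers refer to arXiv:1211.1514.

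\bibitem{ELS} F. Esposito, R. L\'opez-Soriano and B. Sciunzi, Classification of solutions to Hardy--Sobolev doubly critical systems, arXiv:2304.11066.

\bibitem{Li} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, {\it Ann. of Math.} {\bf 118} (1983), 349--374.

\bibitem{LL} E. H. Lieb and M. Loss, {\it Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{LW} T.-C. Lin and J. Wei, Ground state of $N$ coupled nonlinear Schr\"odinger equations in $\R^n$, $n\le3$, {\it Comm. Math. Phys.} {\bf 255} (2005), 629--653.

\bibitem{LZ} S. Luo and W. Zou, Existence, nonexistence, symmetry and uniqueness of ground state for critical Schr\"odinger system involving Hardy term, arXiv:1608.01123.

\bibitem{M} R. Mandel, Minimal energy solutions for cooperative nonlinear Schr\"odinger systems, {\it NoDEA Nonlinear Differential Equations Appl.} {\bf 22} (2015), 239--262.

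\bibitem{Si} B. Sirakov, Least energy solitary waves for a system of nonlinear Schr\"odinger equations in $\R^n$, {\it Comm. Math. Phys.} {\bf 271} (2007), 199--221.

\bibitem{St} M. Struwe, {\it Variational Methods}, 4th ed., Springer, 2008.

\bibitem{T} S. Terracini, On positive entire solutions to a class of equations with a singular coefficient and critical exponent, {\it Adv. Differential Equations} {\bf 1} (1996), 241--264.

\bibitem{ZZ} Y. Zhou and W. Zou, Classification of positive solutions to the H\'enon--Sobolev critical systems, arXiv:2312.01784.

\end{thebibliography}

\end{document}
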